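# Model checking matroids of bounded decomposition width without the decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Král' proved that monadic second-order properties of matroids of bounded decomposition width can be decided in linear time if a decomposition is given. We show how to find the decomposition. For fixed width $k$, a decomposition of width $2^{O(k^3\log k)}$ can be computed in deterministic polynomial time whenever equality of two minors of the input can be tested in polynomial time. This hypothesis is also necessary. If weighted counting of independent sets is available, a randomized algorithm takes time $2^{O(k^3\log k)}n^{O(1)}$. No representability or pigeonhole assumption is needed, and both results hold for arbitrary set systems. The main tool is that decomposition width is functionally equivalent to the branch-width of a submodular function: the cut-rank of the Hessian of the multilinear extension.

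## 1. Introduction

### Definitions

A *set system* is a function $f:2^E\to\{0,1\}$, where $n=|E|\ge2$. We identify a matroid with the indicator function of its independent sets. For $X,X'\subseteq U\subseteq E$, write
$$X\sim_U X'\quad\text{if}\quad f(X\cup Y)=f(X'\cup Y)\text{ for all }Y\subseteq E-U.$$
Let $\kappa(U)$ be the number of classes of $\sim_U$. If $U_1,U_2$ are disjoint and $X_i\subseteq U_i$, the class of $X_1\cup X_2$ in $U_1\cup U_2$ depends only on the classes of $X_1$ and $X_2$.

A *tree on* $S\subseteq E$ is a rooted binary tree with leaf set $S$. Write $E_v$ for the set of leaves below a node $v$. The *width* of the tree is $\max_v\kappa(E_v)$, where $\kappa$ always refers to the whole set system. Let $w(f)$ be the least width of a tree on $E$. For matroids, $w$ differs from Král's decomposition width by at most 2 (Lemma 6).

A *parse of* $S$ is a tree on $S$ together with representatives of the classes at every node and the tables that compute these classes from the leaves upwards. A parse of $E$ also records the value of $f$ on each class at the root, so it determines $f$.

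An *interchange query* asks whether $X\sim_U X'$. For independent sets of a matroid $M$, it asks whether the minors $(M/X)|(E-U)$ and $(M/X')|(E-U)$ are equal.

CMSO is monadic second-order logic with the set predicate $f$ and predicates for cardinality modulo fixed integers.

### Previous results

Hliněný [8] proved that MSO model checking is fixed-parameter tractable in the branch-width for matroids represented over a fixed finite field. Král' [11] proved linear-time model checking for all matroids of bounded decomposition width, with the decomposition supplied as input. The related theorems of Strozecki [15] and of Mach and Toufar [12] for non-representable matroids also start from a decomposition.

To our knowledge, the most general result without that assumption is due to Funk, Mayhew and Newman [6, 7]. It covers *efficiently pigeonhole* classes and, under additional hypotheses, classes whose 3-connected members are efficiently pigeonhole. In an efficiently pigeonhole class, $\kappa(U)$ is bounded in terms of the matroid connectivity of $U$, and a suitable refinement of $\sim_U$ can be computed. Any branch-decomposition of small width can then serve as the tree.

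Korhonen and Oum [10] recently proved that branch-width is fixed-parameter tractable for all connectivity functions. However, matroid connectivity does not locate a good tree in general. In a rank-3 matroid every separation has connectivity at most 3, yet rank-3 matroids have unbounded decomposition width [7, Lemma 4.1].

Equivalent widths appear elsewhere. Bojańczyk [4] showed that a class of set systems has bounded width exactly when it can be transduced from trees. In knowledge compilation the parameter is called factor width; see [5] for algorithms when the tree is given. For the related problem of ordering the variables of an algebraic branching program, [3] proves NP-hardness and gives algorithms for generic inputs.

### New results

Throughout, $k\ge2$.

**Theorem 1.** For each fixed $k$ there is a deterministic polynomial-time algorithm which, given membership and interchange queries for a set system $f$, either returns a parse of $E$ of width $2^{O(k^3\log k)}$ or correctly reports that $w(f)>k$.

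Identify $f$ with its multilinear extension
$$f(x)=\sum_{X\subseteq E}f(X)\prod_{e\in X}x_e\prod_{e\in E-X}(1-x_e).$$

**Theorem 2.** There is a randomized algorithm which, given $k\ge w(f)$ and an oracle evaluating $f(x)$ at integer points, runs in time $2^{O(k^3\log k)}n^{O(1)}$ and returns a parse of $E$ of width $2^{O(k^3\log k)}$ with probability at least $1-2^{-n}$. If interchange queries are also available, it never returns an incorrect parse.

Let $H=(\partial_i\partial_jf)_{i,j\in E}$ be the Hessian of $f$. Let $h(U)$ be the rank of $H[U,E-U]$ over the field of rational functions. Like the cut-rank of any symmetric matrix, $h$ is symmetric and submodular [13].

**Theorem 3.** Over $\mathbb Q$, every set system and every $U\subseteq E$ satisfy
$$h(U)\le\kappa(U)\le 2^{O((h(U)+1)2^{h(U)})}.$$
If $w(f)\le k$, then moreover $\kappa(U)\le2^{O((h(U)+1)k^2\log k)}$.

Thus a class has bounded decomposition width if and only if its functions $h$ have bounded branch-width. Theorem 1 also determines exactly when the decomposition can be omitted from Král's theorem.

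**Corollary 4.** Consider a family of matroids of bounded decomposition width, in any encoding that lists the ground set. The following are equivalent.

1. Interchange queries can be answered in polynomial time.
2. Decompositions of bounded width can be computed in polynomial time.
3. Every fixed CMSO formula can be evaluated in polynomial time, with the values of its free variables as part of the input.

Here are some unconditional consequences.

**Corollary 5.** A fixed CMSO sentence $\psi$ can be decided on matroids of decomposition width at most $k$ as follows.

- **(a)** In deterministic polynomial time, if the input is a system of rational linear inequalities whose $0/1$ solutions are the independent sets. The same holds if the solutions are the bases and one basis is supplied.
- **(b)** In expected time $g(k,\psi)m^{O(1)}$, for some function $g$, if the input has size $m$ and lists the ground set and all bases, all circuits, all hyperplanes or all flats.
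- **(c)** In expected time $g(k,\psi)n^{O(t)}$, if the matroid has rank at most $t$ and is given by an independence oracle.

Furthermore:

- **(d)** On any class of relational structures contained in the image of a CMSO transduction from trees, each CMSO sentence can be decided in expected time $O(n^c)$, where $c$ depends only on the signature. The arities are arbitrary, and no tree is supplied.

In (b)–(d) the answer is always correct. These cases also have deterministic polynomial-time algorithms, with an exponent depending on the width.

Part (a) includes matroids given by their cyclic flats and ranks, laminar matroids, and positroids given by their interval inequalities [2].

Our algorithms approximate the width and do not compute it exactly. The exponent in Theorem 1 depends on $k$, and we leave open whether this is necessary.

Several ideas come from earlier work. Replacing a width measure by a submodular one is the strategy of Oum and Seymour for clique-width [13]. Abelson [1] used mixed Hessian rank as a lower bound on communication. Our Jacobian rank is a version of Kalorkoti's transcendence-degree measure [9]. The automata constructions in Section 4 are classical [16].

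## 2. Preliminaries

A tree on $S$ of width at most $b$ can be turned into a parse with $O(b^3|S|)$ interchange queries. At each inner node, sort the unions of the children's representatives into classes. The same procedure detects that the width exceeds $b$.

In a *$K$-decomposition* [11], each subset of $E$ gives the nodes of a tree colours from $\{0,\dots,K\}$. A leaf's colour records membership, and the empty set gives colour 0 everywhere. At an inner node, the children's colours determine both the node's colour and the defect $\operatorname{rk}(X_1)+\operatorname{rk}(X_2)-\operatorname{rk}(X_1\cup X_2)$. Here $X_1,X_2$ are the parts of the subset below the two children. The decomposition width is the least possible $K\ge1$.

**Lemma 6.** The tree of a $K$-decomposition has width at most $K+2$. A parse of a matroid of width $b$ yields a $b$-decomposition in polynomial time.

*Proof.* Write $X\approx_U X'$ if $\operatorname{rk}(X\cup Y)-\operatorname{rk}(X)=\operatorname{rk}(X'\cup Y)-\operatorname{rk}(X')$ for all $Y\subseteq E-U$. This relation agrees with $\sim_U$ on independent sets. Every set is $\approx_U$-equivalent to its bases. The dependent subsets of $U$ form at most one further $\sim_U$-class.

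In a $K$-decomposition, two subsets of $E_v$ with the same colour at $v$ are $\approx$-equivalent, because exchanging them changes no colour or defect outside the subtree. This proves the first claim.

Conversely, colour inner nodes by $\approx$-classes, giving the class of $\emptyset$ colour 0. For $Y\subseteq E-E_v$, the number
$$\operatorname{rk}(X_1\cup X_2\cup Y)-\operatorname{rk}(X_1)-\operatorname{rk}(X_2)$$
is unchanged when either $X_i$ is replaced by an equivalent set. So the colour and defect at $v$ depend only on the children's colours. Both can be computed from independent representatives. ∎

### Spaces of functions

Let $\mathbb F$ be a field. We identify functions $2^S\to\mathbb F$ with multilinear polynomials in $x_S=(x_e)_{e\in S}$. Then $(\partial_ig)(X)=g(X\cup\{i\})-g(X-\{i\})$.

For $U\subseteq S$, a *slice* of $g$ on $U$ is a function $X\mapsto g(X\cup Y)$ on $2^U$, where $Y\subseteq S-U$ is fixed. For a vector space $W$ of functions on $2^S$, define:

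- $W|U$, the span of the slices on $U$ of members of $W$;
- $\rho(W;A)$, for $A\subseteq S$, the rank of $(\partial_ig)_{i\in A,\,g\in W}$ over $\mathbb F(x_S)$;
- $\delta(W)=\rho(W;S)$, the Jacobian rank of $W$.

Let $V(U)$ be the span of the slices of $f$ on $U$, and put $r(U)=\dim V(U)$. This is the rank of the matrix $(f(X\cup Y))_{X\subseteq U,\,Y\subseteq E-U}$, so $r(U)=r(E-U)$.

Let $C(U)$ be the space of functions on $2^U$ that are constant on $\sim_U$-classes. It has dimension $\kappa(U)$. For $U\subseteq S$,
$$V(S)|U=V(U)\subseteq C(U),\qquad C(S)|U\subseteq C(U).$$

We can write $f$ as the sum of its slices on $U$, each multiplied by a polynomial in $x_{E-U}$. Hence every column of $H[U,E-U]$ is a combination of gradients of slices, and
$$h(U)\le\delta(V(U))\le r(U)\le\kappa(U).\tag{1}$$
For disjoint $U,U'$ we have
$$\kappa(U\cup U')\le\kappa(U)\kappa(U'),\quad r(U\cup U')\le r(U)r(U'),\quad h(U\cup U')\le h(U)+h(U').\tag{2}$$
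The middle inequality follows from $V(U\cup U')\subseteq V(U)\otimes V(U')$.

## 3. The Hessian controls the width

For an integer $D\ge1$, let $s(D)$ be the least positive integer $s$ with $2^s>(s+1)^D$. Put
$$\Lambda(D)=(s(D)+1)^D=2^{O(D\log(D+1))}.$$

**Lemma 7.** Suppose $\mathbb F$ has characteristic zero or characteristic greater than $s(D)$. If $\delta(V(U))\le D$, then $\kappa(U)\le\Lambda(D)$.

*Proof.* Write $s=s(D)$, and let $g_Y$, for $Y\subseteq E-U$, be the slices of $f$ on $U$. There are a set $I\subseteq U$ with $|I|\le D$ and rational functions $c_{ji}$ such that
$$\partial_jg_Y=\sum_{i\in I}c_{ji}\,\partial_ig_Y\qquad\text{for all }j\in U\text{ and all }Y.$$
Let $G$ be the vector of all products of at most $s$ of the polynomials $g_Y$. Its entries have degree at most $s$ in each variable. By the product rule, $\partial_jG=\sum_{i\in I}c_{ji}\partial_iG$.

Let $\Gamma$ be the $\mathbb F(x_U)$-span of the vectors $\partial^\alpha G$ with $\alpha\in\{0,\dots,s\}^I$. Then $\dim\Gamma\le\Lambda(D)$. The space $\Gamma$ is closed under $\partial_i$ for $i\in I$, and it contains $\partial_jG$ for all $j\in U$. It therefore contains $\partial_j\partial^\alpha G=\partial^\alpha\partial_jG$, so it is closed under every $\partial_j$.

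Since $s!$ is invertible, Taylor's formula gives
$$G(1_X)=\sum_{\alpha\in\{0,\dots,s\}^U}\frac{(1_X-x)^\alpha}{\alpha!}\,\partial^\alpha G\in\Gamma\qquad(X\subseteq U).$$
So the constant vectors $G(1_X)$ span an $\mathbb F$-space of dimension at most $\Lambda(D)$.

Let $R$ be the set of $0/1$ vectors $(g_Y(X))_Y$ for $X\subseteq U$. It has $\kappa(U)$ elements. We have shown that the monomials of degree at most $s$ in the coordinates span a space of functions on $R$ of dimension at most $\Lambda(D)<2^s$.

Fix a monomial order. Call a monomial *standard* if, as a function on $R$, it is not a linear combination of smaller monomials. The standard monomials form a basis of $\mathbb F^R$. They are squarefree, and every divisor of a standard monomial is standard. A standard monomial of degree at least $s$ would therefore give $2^s$ linearly independent monomials of degree at most $s$, which is impossible. Hence all standard monomials have degree less than $s$, and $|R|\le\Lambda(D)$. ∎

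For a vector $v=(v_i)_{i\in A}$ of rational functions, put $D_v=\sum_{i\in A}v_i\partial_i$. Then
$$\partial_j(D_vg)=D_{\partial_jv}\,g+D_v\partial_jg.\tag{3}$$

**Lemma 8.** Let $W$ be a space of functions on $2^S$, let $A\subseteq F\subseteq S$, and put
$$\mathcal K=\{v\in\mathbb F(x_F)^A: D_vg=0\text{ for all }g\in W\}.$$
Suppose $D_v\partial_jg=0$ for all $v\in\mathcal K$, $j\in F-A$ and $g\in W$. Then $\delta(W|A)\le\rho(W|F;A)$.

*Proof.* The indicator polynomials of the subsets of $S-F$ are linearly independent over $\mathbb F(x_F)$. So for $v\in\mathbb F(x_F)^A$, the operator $D_v$ annihilates $g$ exactly when it annihilates every slice of $g$ on $F$. Hence $\mathcal K$ has codimension $\rho(W|F;A)$.

The space $\mathcal K$ is closed under $\partial_j$ for every $j\in S-A$. For $j\in F-A$ this follows from (3) and the hypothesis. For $j\notin F$ we have $\partial_jv=0$.

Write $\partial_J=\prod_{j\in J}\partial_j$. Induction on $|J|$, using (3), now gives $D_v\partial_Jg=0$ for all $v\in\mathcal K$, $g\in W$ and $J\subseteq S-A$.

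The slice of $g$ on $A$ determined by $Y\subseteq S-A$ equals
$$\sum_{J\subseteq S-A}\ \prod_{j\in J}(1_Y(j)-x_j)\ \partial_Jg.$$
The coefficients do not involve $x_A$, so $D_v$ annihilates this slice for every $v\in\mathcal K$. Thus $\mathcal K$ lies in the left kernel of the Jacobian of $W|A$, which proves the inequality. ∎

**Lemma 9.** Let $A,F\subseteq E$. Suppose the columns of $H[A,E-A]$ are spanned by those indexed outside $F$. Then $\delta(V(A\cap F))\le r(F)$ and $h(A\cap F)\le h(F)$.

*Proof.* Restrict $H$ to the rows $A\cap F$. By hypothesis, its columns in $F-A$ are combinations of its columns outside $F$. This gives the bound on $h$.

Let $v\in\mathbb F(x_F)^{A\cap F}$ satisfy $D_vf=0$. For $b\notin F$, identity (3) gives $D_v\partial_bf=0$. So $v$ annihilates the columns outside $F$, and hence also those in $F-A$. Lemma 8, applied to the span of $f$ and the sets $A\cap F\subseteq F$, gives
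$$\delta(V(A\cap F))\le\rho(V(F);A\cap F)\le r(F).\qquad∎$$

From now on put
$$L=\Lambda(k^2)=2^{O(k^2\log k)},$$
and assume that $\mathbb F$ has characteristic zero or characteristic greater than $s(k^2)$. The next lemma splits any set into parts whose complexity depends only on $k$. This is what stops the width from growing when we split repeatedly.

**Lemma 10.** Suppose $w(f)\le k$ and $a\in A\subseteq E$. Then $A$ has a partition into at most $2h(A)+2$ parts, one of which is $\{a\}$, such that every part $A'$ satisfies $\kappa(A')\le L$ and $h(A')\le2k$.

*Proof.* Take a tree on $E$ of width at most $k$. Mark $a$ and the $h(A)$ elements indexing a column basis of $H[A,E-A]$. Let $d=h(A)+1$ be the number of marks.

The nodes having a given nonempty set of marks below them form a vertical path, with top $u$ and bottom $v$. The bottom is either a marked leaf or a node with marks below both children, so there are $2d-1$ such paths. The sets $F=E_u-E_v$ partition the unmarked elements. Indeed, an unmarked element belongs only to the set of the path containing its lowest ancestor that has a mark below it.

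The complement of $F$ is the disjoint union of $E_v$ and $E-E_u$. So (1) and (2) give $r(F)\le k^2$ and $h(F)\le2k$. Since $F$ avoids the column basis, Lemmas 9 and 7 give $\kappa(A\cap F)\le L$ and $h(A\cap F)\le2k$. The nonempty sets $A\cap F$, together with $\{a\}$, form the required partition. ∎

### Proof of Theorem 3

The lower bound is (1). Let $B$ index a column basis of $H[U,E-U]$. Lemma 9 with $F=E-B$ gives $\delta(V(U))\le r(B)\le2^{h(U)}$, and Lemma 7 gives the general upper bound. If $w(f)\le k$, Lemma 10 and (2) give
$$\kappa(U)\le L^{2h(U)+2}.\tag{4}$$
This is the second upper bound. ∎

The double exponential is necessary for general set systems. Let $|B|=d$, let $U=\{a_Y:Y\subseteq B\}$, and let $E=U\cup B$. For $X\subseteq U$ and $Y\subseteq B$, put $f(X\cup Y)=1$ exactly when $a_Y\in X$. Then $h(U)\le d$ and $\kappa(U)=2^{2^d}$.

### Proof of Theorem 2

We use the theorem of Korhonen and Oum [10]. Given an oracle for an integer-valued symmetric submodular function vanishing on $\emptyset$, their algorithm finds a branch-decomposition of width at most $k$, if one exists, with $2^{O(k^2)}n^{O(1)}$ steps and oracle calls.

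Work over $\mathbb Q$. Choose $a$ uniformly from $\{1,\dots,n^22^{2n+1}\}^E$. By multilinearity, $H(a)$ can be computed from $O(n^2)$ evaluations of $f$. Let $h_a$ be its cut-rank function.

For each $U$, fix a nonzero minor of $H[U,E-U]$ of order $h(U)$. Its degree is at most $n^2$. The Schwartz–Zippel lemma and a union bound over the $2^n$ sets $U$ show that $h_a=h$ with probability at least $1-2^{-n-1}$.

By (1), $h_a$ has branch-width at most $k$. Find a branch-decomposition of that width, and root it by subdividing an edge. If $h_a=h$, then (4) shows that the resulting tree has width at most $L^{2k+2}$. Turn it into a parse, and report failure if this bound is exceeded.

If interchange queries are unavailable, simulate them by testing the polynomial identity $f(1_X,x_{E-U})=f(1_{X'},x_{E-U})$ at random points. Points of bit length polynomial in $n$ and $k$ make the total error probability of these tests at most $2^{-n-1}$. The total time is $L^{O(k)}n^{O(1)}$. ∎

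### Cutting many sets at once

The deterministic algorithm needs one more algebraic fact.

**Lemma 11.** Let $U_1,\dots,U_m$ partition $S$, let $Z\subseteq S$, and let $W$ be a space of functions on $2^S$. All but at most $\dim(W|Z)$ indices $i$ satisfy
$$\delta(W|(U_i-Z))\le\rho(W|U_i;\,U_i-Z).$$

*Proof.* Let $I$ be the set of indices that fail. For each $i\in I$, Lemma 8 supplies
$$v_i\in\mathbb F(x_{U_i})^{U_i-Z},\qquad j_i\in U_i\cap Z,\qquad g_i\in W,$$
such that $D_{v_i}$ annihilates $W$ but $D_{v_i}\partial_{j_i}g_i\ne0$. Put $g=\sum_{i\in I}t_ig_i$, with new indeterminates $t_i$, and consider the matrix
$$(D_{v_i}\partial_{j_l}g)_{i,l\in I}.$$
Its diagonal entries are nonzero. Its other entries vanish by (3), since $v_i$ does not involve $x_{j_l}$ for $l\ne i$. So its rank is $|I|$.

Let $u_1,\dots,u_c$ be a basis of $W|Z$, and write $g=\sum_{a=1}^c u_a(x_Z)\,q_a(x_{S-Z},t)$. The $(i,l)$ entry of the matrix is then $\sum_a(D_{v_i}q_a)(\partial_{j_l}u_a)$. So its rank is at most $c$. ∎

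## 4. Computing on a parse

In this section and the next, $\mathbb F=\mathbb F_p$ for a fixed prime $p>s(k^2)$. All ranks, including $h$, are taken in this characteristic.

Suppose we have a parse of $S\subseteq E$ of bounded width. Call a function of set variables $X_1,\dots,X_q\subseteq S$ *regular* if we can construct, in polynomial time, a deterministic bottom-up automaton on this tree that computes it with boundedly many states at each node. The transitions may depend on the node. The state of a leaf depends on which $X_i$ contain it, and the root state gives the value. Bounds may depend on $p$, the width and the defining expression, but not on $n$. Elements are treated as singletons.

**Lemma 12.**

1. The $\sim_S$-class of $X$ is regular, as are the predicates $X\subseteq Y$, $|X|=1$ and $|X|\equiv a\pmod b$.
2. Regularity is preserved by pointwise operations, by substituting Boolean combinations of variables and fixed sets, by quantification, and by summing an $\mathbb F$-valued function over a set variable.
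3. In polynomial time one can find a satisfying assignment of a regular predicate, or decide that there is none.
4. Fix $d$. Let $g_{ab}(X)$, for $1\le a,b\le d$, be regular $\mathbb F$-valued functions, possibly with further variables as parameters. The predicate "the determinant of the multilinear polynomials $g_{ab}$ is nonzero" is regular in those parameters.

*Proof.* The parse computes the class of $X$, and the other predicates in (1) have obvious automata.

For (2), use product automata, changes to the leaf maps, and the subset construction. For a sum over $X$, record for each state the number, modulo $p$, of choices of $X$ below the node that lead to that state.

For (3), compute the reachable states and trace back from an accepting state at the root.

For (4), expand the determinant by linearity in each row. It equals
$$\sum_{X_1,\dots,X_d}\det\big(g_{ab}(X_a)\big)\prod_{e\in S}x_e^{m_e}(1-x_e)^{d-m_e},\qquad\text{where } m=\sum_a1_{X_a}.$$
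The polynomials $x^j(1-x)^{d-j}$, for $0\le j\le d$, are linearly independent, since they vanish to different orders at 0. So the determinant is nonzero exactly when there are $Y_1,\dots,Y_d$ with
$$\sum_{X_1,\dots,X_d:\ \sum_a1_{X_a}=\sum_a1_{Y_a}}\det\big(g_{ab}(X_a)\big)\ne0.$$
The restriction on the sum says that a Boolean combination of the variables is empty. So this predicate is regular by (1) and (2). ∎

It follows that, for fixed $d$, the following predicates are regular.

- **The predicate $\kappa(A)\le d$, in the variable $A\subseteq S$.** Indeed, $X\sim_AX'$ holds exactly when $X\cup Y\sim_SX'\cup Y$ for all $Y\subseteq S-A$.
- **The predicate $\rho(W|A;B)\ge d$, in the variables $B\subseteq A\subseteq U$.** Here $U\subseteq S$ is a fixed set with bounded $\kappa(U)$, and $W\subseteq C(U)$ is given by its values on class representatives. Quantify over $d$ elements of $B$, $d$ members of the finite space $W$, and $d$ sets specifying slices. Then apply Lemma 12(4).
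- **If $S=E$, the predicate $h(A)\ge d$, and every CMSO formula.** For the first, quantify over $d$ rows and $d$ columns of $H$ and apply Lemma 12(4). The second is the automata form of Král's theorem.

## 5. Proof of Theorem 1

We describe the algorithm under the assumption $w(f)\le k$. If a search guaranteed below fails, or a stated width bound is exceeded, the algorithm reports $w(f)>k$.

Interchange queries do not directly reveal the Hessian or the spaces $V(U)$. We therefore maintain a partition of $E$ into parsed sets, each equipped with a known space containing $V(U)$, and we improve this partition by local search.

Put
$$L_1=L^{2L+2},\qquad N=(L^2+1)(2L^2+2L+2)(L+1)+1.$$

### Two subroutines

Suppose we have a parse of $S$ of bounded width and a nonempty set $A\subseteq S$.

*Splitting.* Suppose $h(A)\le c$ for a known constant $c$. Then we can find a partition of $A$ into at most $2c+2$ nonempty sets with $\kappa\le L$, with at least two parts if $|A|\ge2$. Such a partition exists by Lemma 10, and Lemma 12 finds one.

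*Parsing.* Suppose $h(A)\le L$. Then we can find a parse of $A$ of width at most $L_1$. Split $A$ with $c=L$. Each part has $h\le\kappa\le L$, so we can recurse on the parts and join their trees in any order. There are fewer than $|A|$ splits. The set below any node is a disjoint union of at most $2L+2$ sets with $\kappa\le L$, so (2) bounds the width.

### Blocks

A *block* is a nonempty set $U$ with a parse of width at most $L_1$ and a space $W_U$ satisfying
$$V(U)\subseteq W_U\subseteq C(U),\qquad\delta(W_U)\le L.$$
By (1), every block has $h(U)\le L$. The *weight* of a block is $1+\delta(W_U)$. A set with $\kappa(U)\le L$ and a parse of width at most $L_1$ becomes a *fresh block* on taking $W_U=C(U)$.

We maintain a partition of $E$ into blocks. Initially the blocks are the fresh singletons, with total weight at most $2n$.

A set $Z$ *reduces* a block $U$ if
$$U\subseteq Z\qquad\text{or}\qquad\rho(W_U;U-Z)<\delta(W_U).$$
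This property is preserved when $Z$ is enlarged, and it implies that $Z$ meets $U$.

A *move* is a pair $(\mathcal S,Z)$ such that:

- $\mathcal S$ is a family of between $N$ and $2N$ blocks;
- $Z$ is a subset of their union with $\kappa(Z)\le L^2$;
- $Z$ reduces every block in $\mathcal S$.

**Claim A.** If there are at least $N$ blocks, then a move exists and can be found in polynomial time.

*Proof.* Consider a tree on $E$ of width at most $k$. The set $E$ reduces every block, whereas a singleton reduces at most one. Let $v$ be a lowest node such that $E_v$ reduces at least $N$ blocks. Then $v$ has two children. Let $F_1,F_2$ be the sets below them.

Each $F_i$ reduces fewer than $N$ blocks. We can therefore choose a family $\mathcal S$ of between $N$ and $2N$ blocks reduced by $E_v$ that includes every block reduced by $F_1$ or $F_2$. Let $S$ be its union.

Fix $i\in\{1,2\}$ and a block $U\notin\mathcal S$. Since $F_i$ does not reduce $U$, the rows indexed by $U-F_i$ span the Jacobian of $W_U$. Since $V(U)\subseteq W_U$, for each $j\in U$ there are $c_b\in\mathbb F(x_U)$ with
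$$\partial_jf=\sum_{b\in U-F_i}c_b\,\partial_bf.$$
Differentiate this identity in the variables of $S$, on which the $c_b$ do not depend. It follows that column $j$ of $H[S,E-S]$ is a combination of columns indexed outside $F_i$.

This holds for every $j\in E-S$. Lemma 9 gives $\delta(V(S\cap F_i))\le r(F_i)\le k$, and Lemma 7 gives $\kappa(S\cap F_i)\le L$. So $Z=S\cap E_v$ has $\kappa(Z)\le L^2$, and $(\mathcal S,Z)$ is a move.

To find a move, try all $O(n^{2N})$ families $\mathcal S$. For each one, join the trees of its blocks and use interchange queries to obtain a parse of their union, of width at most $L_1^{2N}$. The conditions on $Z$ are regular on this parse, so Lemma 12 finds $Z$ if it exists. ∎

**Claim B.** Given a move, we can compute in polynomial time a partition into blocks of smaller total weight.

*Proof.* Let $S$ be the union of $\mathcal S$, parsed as above. Define
$$W=\{g\in C(S):\text{for each }U\in\mathcal S,\text{ every slice of }g\text{ on }U\text{ lies in }W_U\}.$$
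This is a vector space satisfying
$$V(S)\subseteq W,\qquad W|U\subseteq W_U\ \ (U\in\mathcal S),\qquad\dim(W|Z)\le\kappa(Z)\le L^2.$$
We can compute $W$. The spaces $C(S)$ and $C(U)$ have boundedly many members, and Lemma 12 decides whether a given member of $C(U)$ is a slice of a given member of $C(S)$.

Consider a block $U\in\mathcal S$ not contained in $Z$. Call it *ordinary* if $\delta(W|(U-Z))<\delta(W_U)$, and *exceptional* otherwise. We can decide which case holds by Section 4. Since $Z$ reduces $U$,
$$\rho(W|U;U-Z)\le\rho(W_U;U-Z)<\delta(W_U).$$
So Lemma 11 shows that at most $L^2$ blocks are exceptional.

Replace the blocks of $\mathcal S$ as follows.

1. For each ordinary $U$, create a block $U-Z$ with space $W|(U-Z)$. This space lies between $V(U-Z)$ and $C(U-Z)$, and its Jacobian rank is less than $L$. Hence $h(U-Z)\le L$, and the parsing subroutine applies. Once $U-Z$ is parsed, compute its space by listing slices as above.

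2. Split $Z$, and split $U-Z$ for each exceptional $U$, using $c=L^2+L$. Parse the resulting parts and make them fresh blocks. The value of $c$ is valid because $h(Z)\le L^2$ and $h(U-Z)\le h(U)+h(Z)$. The latter inequality holds because every element outside $U-Z$ lies outside $U$ or in $Z$.

Each of the at least $N$ old blocks either disappears or is replaced in step 1 by a block of smaller weight. This lowers the total weight by at least $N$. Step 2 creates at most $(L^2+1)(2L^2+2L+2)$ blocks, each of weight at most $L+1$. It therefore adds at most $N-1$. ∎

### Finishing

The total weight is a positive integer and starts at no more than $2n$. So after at most $2n$ moves, fewer than $N$ blocks remain. Joining their trees gives a parse of $E$ of width at most $L_1^N$.

On this parse, bounds on both $h(A)$ and $\kappa(A)$ are regular predicates. Start with $A=E$, for which $h(A)=0$. Recursively partition each set of size at least two into between 2 and $4k+2$ nonempty parts, each with $h\le2k$ and $\kappa\le L$. Lemma 10 guarantees these partitions, and Lemma 12 finds them.

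Joining the parts in any order gives a tree of width at most
$$L^{4k+2}=2^{O(k^3\log k)}.$$
Turn this tree into a parse and return it. For fixed $k$ the total running time is $n^{O(N)}$. ∎

## 6. Consequences and limits

**Proof of Corollary 4.** An independence query is the interchange query $X\sim_E\emptyset$. So (1) implies (2) by Theorem 1 and Lemma 6.

For (2) implies (3), note that a $K$-decomposition gives an automaton for independence. Its state is the colour together with one bit recording whether a loop or a positive defect has occurred. The constructions of Lemma 12 then apply.

Finally, (3) implies (1) because $X\sim_UX'$ is a single MSO formula in $U,X,X'$. ∎

The hypothesis of Theorem 2 is necessary in the same sense. Given a parse, one evaluates $f(a)$ in polynomial time by computing the total weight of each class from the leaves upwards. Hence finding a parse of width bounded in terms of $k$ is randomized fixed-parameter tractable exactly when evaluating $f(x)$ is.

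By Lemma 6, the output of either theorem can also be passed to Král's algorithms for the Tutte polynomial and for representability over finite fields [11].

**Proof of Corollary 5.**

(a) By Corollary 4 it suffices to answer interchange queries. Suppose first that the system describes the independent sets. A query involving a dependent set is immediate, so let $X,X'$ be independent. We must check that $X'\cup Y$ satisfies every inequality whenever $Y$ is independent in $(M/X)|(E-U)$, and likewise with $X$ and $X'$ exchanged. For each inequality this is a linear optimization over a matroid, which the greedy algorithm solves.

Now suppose the system describes the bases. Starting from the supplied basis, we can test independence by successive basis exchanges. For independent $X$, choose a basis $J$ of $M/(X\cup(E-U))$. The bases of $(M/X)|(E-U)$ are exactly the sets $Y$ for which $X\cup J\cup Y$ is a basis of $M$. So the bases of both minors are described by linear inequalities, and the greedy algorithm again checks both inclusions.

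(b) Let $f'$ be the indicator of the listed family. In each of the four cases, $f$ and $f'$ are MSO-definable from each other. By Lemma 12, $f'$ is computed on an optimal tree for $f$ by an automaton whose number of states is bounded in terms of $k$. Sets reaching the same state at a node are equivalent for $f'$, so $w(f')$ is bounded by a computable function of $k$.

The list lets us evaluate $f'(x)$ and answer interchange queries for $f'$ in polynomial time. Repeat the algorithm of Theorem 2 until it returns a parse, and evaluate the translation of $\psi$ on that parse. For the deterministic statement, use Theorem 1 instead.

(c) List the bases and apply (b).

(d) Let $A$ be the universe. Take a copy $a^0$ of each $a\in A$, and a copy $a^{R,i}$ for each relation symbol $R$ and argument position $i$. Form the set system consisting of all pairs $\{a^0,a^{R,i}\}$ and all sets
$$\{a_1^{R,1},\dots,a_m^{R,m}\}\qquad\text{with }(a_1,\dots,a_m)\in R.$$
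This encoding is a transduction, so these set systems are transduced from trees. By [4, Theorem 3.3], they have trees on which $r(E_v)$, computed over $\mathbb F_2$, is uniformly bounded. Since $\kappa\le2^r$ over $\mathbb F_2$, they have bounded width.

The original structure is definable in the encoding, with the copies of $A$ as set parameters. The family is listed explicitly, so we finish as in (b). ∎

**An independence oracle alone cannot suffice.** This follows from the spike argument of Seymour [14]. Let $E$ consist of $t\ge5$ disjoint pairs. In the tipless free spike, a set is independent if it contains no pair, or if it contains exactly one pair and avoids another. Declaring any one transversal dependent gives another matroid.

All these matroids have $w\le12$. Use a tree in which each pair shares a parent. On a union of pairs, the class of a set is determined by three things: its number of complete pairs, capped at two; whether it avoids a pair; and whether it agrees with the special transversal.

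The MSO sentence "there is a circuit-hyperplane" is false in the free spike and true in each of its $2^t$ modifications. Each modification changes the answer to exactly one independence query. Deciding this sentence therefore takes $\Omega(2^{n/2})$ independence queries, even with randomization.

## References

1. H. Abelson, Lower bounds on information transfer in distributed computations, *J. ACM* 27 (1980).
2. F. Ardila, F. Rincón and L. Williams, Positroids and non-crossing partitions, *Trans. Amer. Math. Soc.* 368 (2016).
3. V. Bhargava, P. Dutta, S. Ghosh and A. Tengse, The complexity of order-finding for ROABPs, arXiv:2411.18981.
4. M. Bojańczyk, The category of MSO transductions, arXiv:2305.18039.
5. A. de Colnet and S. Szeider, Factor rank: a canonical algebraic generalization of tree decision diagrams, arXiv:2611.10842.
6. D. Funk, D. Mayhew and M. Newman, Tree automata and pigeonhole classes of matroids: I, arXiv:1910.04360.
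7. D. Funk, D. Mayhew and M. Newman, Tree automata and pigeonhole classes of matroids: II, arXiv:1910.04361.
8. P. Hliněný, Branch-width, parse trees, and monadic second-order logic for matroids, *J. Combin. Theory Ser. B* 96 (2006), 325–351.
9. K. Kalorkoti, A lower bound for the formula size of rational functions, *SIAM J. Comput.* 14 (1985).
10. T. Korhonen and S. Oum, Branch-width of connectivity functions is fixed-parameter tractable, arXiv:2601.04756.
11. D. Král', Decomposition width—a new width parameter for matroids, arXiv:0904.2785.
12. L. Mach and T. Toufar, Amalgam width of matroids, arXiv:1304.0299.
13. S. Oum and P. Seymour, Approximating clique-width and branch-width, *J. Combin. Theory Ser. B* 96 (2006).
14. P. Seymour, Recognizing graphic matroids, *Combinatorica* 1 (1981).
15. Y. Strozecki, Monadic second-order model-checking on decomposable matroids, arXiv:0908.4499.
16. J. Thatcher and J. Wright, Generalized finite automata theory with an application to a decision problem of second-order logic, *Math. Systems Theory* 2 (1968), 57–81.
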